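\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Elastic cracks of arbitrary shape]{Eigenvalue and resonance asymptotics for an elastic strip and an elastic plate with a crack of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

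\begin{abstract}
We study an elastic strip and an elastic plate with a small crack in the mid-plane. For zero Poisson's ratio we find the asymptotics of every trapped mode below the spectral threshold, without any symmetry or regularity of the crack. For a connected Lipschitz crack in the plate the formula is uniform in the number of the eigenvalue; for a general crack it is not. For Poisson's ratio between $0$ and $\nu_*\approx0.452$ the same leading terms describe resonances. In the strip, and for connected Lipschitz cracks in the plate, none of these resonances is real.
\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the vibrations of a homogeneous isotropic strip or plate which has a small crack in its mid-plane. If Poisson's ratio vanishes, the elasticity operator has a symmetric part whose essential spectrum starts at a positive threshold $\Lambda$. The eigenvalues of this part below $\Lambda$ are embedded eigenvalues of the full operator and describe trapped modes. The symmetry behind this was found by Roitberg, Vassiliev and Weidl \cite{RVW}. It was applied to local changes of the material in \cite{FW,F}. H\"anel, Schulz and Wirth \cite{HSW} showed that a crack produces at least two eigenvalues in the strip and infinitely many in the plate.

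The closest earlier work is that of H\"anel and Weidl \cite{HW}. They shrink the crack by a factor $\ell$ and compute the distance of the eigenvalues to $\Lambda$, with a relative error $\cO(\ell)$, in two situations: for a mirror symmetric finite union of intervals in the strip, and for a disc in the plate. The symmetry serves to split the problem into rank-one problems. For the disc each angular momentum is treated separately, and the admissible range of $\ell$ depends on it. Non-zero Poisson's ratio, for which the eigenvalues are expected to become resonances, is left aside.

We remove the assumptions on the shape and allow any compact crack. In the plate the eigenvalues after the first come in pairs, and the leading coefficients of a pair are given by a $2\times2$ matrix built from harmonic polynomials. The relative error is $\cO(\ell^2)$, which is optimal. For a connected Lipschitz crack one range of $\ell$ and one error constant serve all eigenvalues at once, and an example shows that this fails for general cracks. In the strip we also find a logarithmic second term. Finally we treat Poisson's ratios $0<\nu<\nu_*\approx0.452$. We obtain the asymptotics of the resonances and, for the strip and for connected Lipschitz cracks, the absence of trapped modes just below the threshold.

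We take from \cite{HW} the reduction to a Dirichlet-to-Neumann operator on the crack and the contour deformation at the threshold. In place of the rank-one analysis we compare with an operator on the circle of critical wave vectors, as is done for weak coupling in \cite{F,HS}. Its eigenvalues are strongly graded. For a fixed eigenvalue this leads to Schur complements, much as in the flat limit of kernel matrices \cite{BU}. The main additional work lies in the uniformity. Here we use Vekua's transform \cite{V}, Bogovski\u{\i}'s operator \cite{CM}, and the idea of controlling orthogonal polynomials by the norm of the multiplication operator, cf.\ \cite{LP}. Vekua's transform is applied to the far field operator of an analytic obstacle, at a fixed wave number, in \cite{PL}. Resonances are located with the operator version of Rouch\'e's theorem \cite{GS}, which Froehly \cite{Fr} used for scalar waveguides with a small window and a simple threshold.

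\section{Statement of the problem}
Let $d\in\{2,3\}$, $n:=d-1$ and $\Omega:=\RR^n\times(-\pi/2,\pi/2)$. The crack is a compact set $\Gamma\subset\RR^n$, identified with $\Gamma\times\{0\}$, and we put $\Gamma_\ell:=\ell\,\Gamma$. For Poisson's ratio $\nu\in[0,1/2)$ and shear modulus $1$ the elasticity operator with traction-free boundary conditions is given by the form
\[
 a[u]:=\int\Bigl(2|E(u)|^2+\frac{2\nu}{1-2\nu}|\operatorname{div}u|^2\Bigr)\dd x,
 \qquad E(u):=\tfrac12(\partial_iu_j+\partial_ju_i)_{i,j},
\]
on $H^1(\Omega\setminus\Gamma;\CC^d)$. It is closed by Korn's inequality in the two halves of $\Omega$.

\subsection{The symmetry decomposition}
The fields with $u_1,\dots,u_n$ even and $u_d$ odd in $x_d$ reduce the operator. We regard them as fields on $\Omega_+:=\RR^n\times(0,\pi/2)$ and write $\tr u:=u_d(\cdot,0)$. The corresponding part $A^{(\mathrm s)}_\Gamma$ has the form domain $\{u\in H^1(\Omega_+;\CC^d):\tr u\in X\}$, where
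\[
 X:=\{g\in H^{1/2}(\RR^n):\operatorname{supp}g\subseteq\Gamma\}.
\]
If $X=\{0\}$, the crack has no effect. \emph{We assume throughout that $X\ne\{0\}$}; this holds, for instance, if $\Gamma$ has an interior point.

For $\nu=0$ there is a further reducing subspace $\mathcal H_2$. It consists of the symmetric fields for which $u_1,\dots,u_n$ have zero mean with respect to $x_d$. We denote the part of the operator in $\mathcal H_2$ by $A_\Gamma^{(2)}$. Without a crack its spectrum is $[\Lambda,\infty)$, see \cite[Sections 2 and 4]{HW}.

\subsection{The shape constants}
We equip $X$ with the norm $\|g\|^2:=\int|\xi||\hat g(\xi)|^2\dd\xi$, where $\hat g$ is the unitary Fourier transform. It is equivalent to the $H^{1/2}$-norm, as $\Gamma$ is bounded. For a smooth function $u$ we define $\cQ_0^{-1}u\in X$ by $\scal{\cQ_0^{-1}u}{g}=\int u\bar g$, and we put
\[
 \|u\|_*:=\|\cQ_0^{-1}u\|=\sup_{g\in X\setminus\{0\}}\frac{|\int u\bar g\dd x|}{\|g\|}\le C\|u\|_{L_2(\Gamma)} .
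\]
This expression is invariant under complex conjugation, and multiplication by a smooth function is bounded with respect to it. On real analytic functions it is a norm, as one sees by testing with $g=u|g_0|$ for some $g_0\in X\setminus\{0\}$. Its scalar product is denoted by $\scal{\cdot}{\cdot}_*$.

Let $T_0:=\|1\|_*^2$. For $n=1$ let $T_1:=\min_{t\in\RR}\|x-t\|_*^2$. For $n=2$ we write $z=x_1+\ii x_2$ and denote by $\cP_m$ the complex harmonic polynomials of degree at most $m$. For $m\ge1$ we define a positive definite $2\times2$ matrix $G_m$ by
\begin{equation}\label{eq:G}
 \scal{G_ma}{a}=\min_{u\in\cP_{m-1}}\|a_1z^m+a_2\bar z^m-u\|_*^2,\qquad a\in\CC^2,
\end{equation}
and denote its eigenvalues by $T_{2m-1}\ge T_{2m}$. All $T_j$ are positive and invariant under translations of $\Gamma$.

\subsection{Resonances}
For $\Im\omega>0$ the sandwiched resolvent $\tr(A^{(\mathrm s)}_{\Gamma}-\omega)^{-1}\tr^*$ maps a pressure on the crack to the opening which it produces. Its inverse is the Dirichlet-to-Neumann operator of the crack. We shall see that the latter, as a function of $s$ with $\omega=\Lambda-s^2$, continues holomorphically from $\Re s>0>\Im s$ to a punctured disc $0<|s|<s_0$. By \emph{resonances} we mean the numbers $\Lambda-s^2$, $0<|s|<s_0$, for which the continuation is not invertible. They are the poles of the continued sandwiched resolvent, and we count them with the multiplicity of \cite{GS}.

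\section{The results}
Put $\tau:=(1-2\nu)/(2-2\nu)\in(0,1/2]$. Let $\nu_*\approx0.452$ be the Poisson's ratio for which $\tau<1/4$ and $8\sqrt\tau\tan(\pi\sqrt\tau)=\pi$. For $0\le\nu<\nu_*$ the threshold $\Lambda$, the critical wave number $\varkappa$ and a constant $c$ are defined in Lemma \ref{lem:disp} and \eqref{eq:c}. They are positive and depend on $\nu$ only. Eigenvalues are listed in increasing order with multiplicities, starting with the index $0$.

\subsection{The two-dimensional case}
\begin{theorem}\label{th:2D}
Let $\nu=0$ and let $\Gamma\subset\RR$ be any crack. For small $\ell$ the spectrum of $A^{(2)}_{\Gamma_\ell}$ below $\Lambda$ consists of exactly two eigenvalues, and
\begin{align*}
 \Lambda-\lambda_0(\ell)&=c^2T_0^2\,\ell^4\Bigl(1+\frac{7\Lambda T_0}{4\pi}\,\ell^2|\ln\ell|+\cO(\ell^2)\Bigr),\\
 \Lambda-\lambda_1(\ell)&=c^2\varkappa^4T_1^2\,\ell^8\bigl(1+\cO(\ell^2)\bigr).
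\end{align*}
\end{theorem}

\subsection{The three-dimensional case}
We call $\Gamma\subset\RR^2$ a \emph{Lipschitz crack} if it is the closure of a bounded connected Lipschitz domain; holes are allowed. For $j\ge0$ we write
\[
 m=m(j):=\lceil j/2\rceil,\qquad \rho_j:=c^2\Bigl(\frac\varkappa2\Bigr)^{4m+2}\frac{T_j^2}{(m!)^4}.
\]
\begin{theorem}\label{th:3D}
Let $\nu=0$ and let $\Gamma\subset\RR^2$ be any crack. For small $\ell$ the spectrum of $A^{(2)}_{\Gamma_\ell}$ below $\Lambda$ consists of infinitely many eigenvalues $\lambda_j(\ell)$, and the following holds.
\begin{enumerate}
\item For every $j\ge0$ we have
\begin{equation}\label{eq:main}
 \Lambda-\lambda_j(\ell)=\rho_j\,\ell^{6+4m}\bigl(1+\cO(\ell^2)\bigr)\qquad\text{as }\ell\to0 .
\end{equation}
\item For a Lipschitz crack \eqref{eq:main} is uniform in $j$. That is, there are $\ell_0,C>0$ such that the term $\cO(\ell^2)$ is bounded by $C\ell^2$ for all $\ell<\ell_0$ and all $j\ge0$.
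\item The order of the remainder is optimal. For the unit disc we have
\[
 \rho_j=\Bigl(\frac{2c\,\varkappa^{2m+1}}{(2m+1)!!\,(2m+3)!!}\Bigr)^2,\qquad
 \frac{\Lambda-\lambda_0(\ell)}{\rho_0\,\ell^6}=1+\frac{7\Lambda-4\varkappa^2}{10}\,\ell^2+\cO(\ell^3),
\]
where $7\Lambda>4\varkappa^2$.
\end{enumerate}
\end{theorem}
\begin{remark}
For the disc the exponents are those of \cite[Theorem 3.2]{HW}. The constants in the arXiv version of \cite{HW} lack the factor $(m!)^{-4}$, which comes from the leading Taylor coefficient of the Bessel function $J_m$.
\end{remark}

Assertion (2) does not extend to all cracks.
\begin{theorem}\label{th:example}
Let $\nu=0$. There is a crack, the closure of a bounded connected open set, such that for no small $\ell$ do the quotients $(\Lambda-\lambda_j(\ell))/(\rho_j\ell^{6+4m})$, $j\ge0$, lie in a compact subset of $(0,\infty)$.
\end{theorem}
We do not know whether (2) holds for a disjoint union of several Lipschitz cracks.

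\subsection{Positive Poisson's ratio}
\begin{theorem}\label{th:res}
Let $0<\nu<\nu_*$ and let $\Gamma$ be any crack. There is $s_0>0$ such that for small $\ell$ the resonances $\omega_j(\ell)$ of $A^{(\mathrm s)}_{\Gamma_\ell}$, ordered by decreasing distance to $\Lambda$, have the following properties.
\begin{enumerate}
\item For $d=2$ there are exactly two resonances, and
\[
 \Lambda-\omega_j(\ell)=c^2\varkappa^{4j}T_j^2\,\ell^{4+4j}\bigl(1+\cO(\ell^2|\ln\ell|)\bigr),\qquad j=0,1 .
\]
\item For $d=3$ and every $j\ge0$ the resonance $\omega_j(\ell)$ exists for small $\ell$ and satisfies \eqref{eq:main}. For a Lipschitz crack this holds uniformly in $j$.
\item We have $\Im\omega_0(\ell)=-2c'T_0\,\ell^{d}\,|\Lambda-\omega_0(\ell)|\,(1+o(1))$, with $c'>0$ given by \eqref{eq:c}.
\item If $d=2$, or if $\Gamma$ is a Lipschitz crack, then $\Im\omega_j(\ell)<0$ for all $j$, and $A^{(\mathrm s)}_{\Gamma_\ell}$ has no eigenvalue in $(\Lambda-s_0^2,\Lambda)$.
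\end{enumerate}
\end{theorem}

\section{The analysis of the unperturbed operator}
\subsection{The dispersion curves}
Consider fields $e^{\ii rx_1}(u_1(y),u_2(y))$, where $r\ge0$, $y=x_d\in(0,\pi/2)$, and $u_2$ is the vertical component. On such fields $a$ induces a form $a(r)$. Let $A(r)$ be the operator of $a(r)$ under the constraint $u_2(0)=0$, and let $\zeta_1(r)\le\zeta_2(r)\le\dots$ be its eigenvalues. By Korn's inequality they tend to infinity as $r\to\infty$. If $\zeta_j(r)$ is simple, we denote by $\sigma_j(r)$ the normal stress at $y=0$ of a normalised eigenfunction. For $d=3$ a rotation reduces the fibre problem at $\xi\in\RR^2$ to this one with $r=|\xi|$, together with a scalar problem for the horizontal shear component. The latter is not coupled to $u_d$.

We put
\[
 \beta^2=\omega-r^2,\quad\gamma^2=\tau\omega-r^2,\quad p=\omega-2r^2,\quad
 C_\beta=\cos\tfrac{\pi\beta}2,\quad S_\beta=\beta^{-1}\sin\tfrac{\pi\beta}2,
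\]
and define $C_\gamma$, $S_\gamma$ likewise. For $\omega\ne0$ the solutions of the differential equation $A(r)u=\omega u$ are
\begin{equation}\label{eq:pot}
 u=(\ii r\varphi+\chi',\ \varphi'-\ii r\chi),\qquad \varphi''=-\gamma^2\varphi,\quad\chi''=-\beta^2\chi .
\end{equation}
Their normal stress is $-p\varphi-2\ii r\chi'$ and their shear stress is $2\ii r\varphi'-p\chi$. The boundary conditions at $y=0$ mean that $\varphi'(0)=\chi(0)=0$. Those at $y=\pi/2$ then show that $\omega$ is an eigenvalue if and only if it solves the Rayleigh--Lamb equation
\[
 \Psi(r,\omega):=p^2C_\gamma S_\beta+4r^2\gamma^2S_\gamma C_\beta=0 .
\]
The minimum in the next lemma is the first zero group velocity point of the plate. For numerical results on its dependence on $\nu$ see \cite{PCR}.

\begin{lemma}\label{lem:disp}
Let $0\le\nu<\nu_*$ and $\Lambda:=\min_{r\ge0}\zeta_2(r)$. The equation $\zeta_j(r)=\Lambda$ has exactly two solutions $(j,r)=(2,\varkappa)$ and $(1,r_1)$. The numbers $\varkappa$ and $r_1$ are positive and distinct, and
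\[
 \zeta_2''(\varkappa)>0,\qquad\zeta_1'(r_1)>0,\qquad\sigma_2(\varkappa)\ne0 .
\]
If $\nu>0$, then $\sigma_1(r_1)\ne0$. If $\nu=0$, then $\sigma_1$ vanishes near $r_1$.
\end{lemma}
\begin{proof}
Let $r>0$, and let $\omega\in(0,4)$ be an eigenvalue with an eigenfunction whose normal stress vanishes at $y=0$. This stress equals $-p\varphi(0)\cos\gamma y-2\ii r\chi'(0)\cos\beta y$ and vanishes at $y=\pi/2$ as well. Since $\gamma^2<\beta^2<4$, we have $C_\gamma\ne C_\beta$. Hence $\chi=0$ and $p=0$. The shear condition at $y=\pi/2$ now gives $\gamma=0$, and so $\nu=0$ and $\omega=2r^2$.

For $\nu=0$ the constant field $(1,0)$ is an eigenfunction with eigenvalue $2r^2$ and without normal stress. On its orthogonal complement the lowest eigenvalue attains its minimum $\Lambda\approx1.8878$ only at $\varkappa\approx0.6321$, and the minimum is non-degenerate; see \cite{FW} and \cite[Sections 4 and 5.3]{HW}. As $2\varkappa^2<\Lambda$, the lemma follows in this case.

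Let $\nu>0$. By the first paragraph all eigenvalues in $(0,4)$ are simple for $r>0$, and they have $\sigma_j(r)\neq0$. The form increases with $\nu$, so that $\Lambda>1$. We claim that
\[
 \Lambda<\omega_c:=\zeta_2(0)=\min\{4,\tau^{-1}\}.
\]
Put $x=r^2$. We have $\Psi(0,\omega_c)=0$, and the derivative $\partial_x\Psi(0,\omega_c)$ equals
\[
 \pi\cos(\pi\sqrt\tau)-8\sqrt\tau\sin(\pi\sqrt\tau)\quad\text{if }\tau\le\tfrac14,\qquad
 \tfrac\pi4t^3\sin\tfrac{\pi t}2+4\cos\tfrac{\pi t}2\quad\text{if }t:=\tau^{-1/2}\in(\sqrt2,2).
\]
The first expression is negative because $\nu<\nu_*$. The second is negative because $-\cot\frac{\pi t}2>\frac\pi2(t-1)\ge\frac\pi{16}t^3$. Since $\Psi(0,1)>0$, there is an eigenvalue in $(1,\omega_c)$ for small $r>0$. It is not $\zeta_1(r)$, as $\zeta_1(0)=0$. This proves the claim.

Now fix $\omega=\Lambda\in(1,4)$. We count the zeros of $\Psi$ as a function of $x\ge0$. Put $\delta=(1-\tau)\omega\in[\omega/2,\omega)$. The partial fraction expansion of the tangent gives
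\[
 f(x):=\frac{\pi\Psi}{4C_\beta C_\gamma}
 =\sum_{l=1,3,5,\dots}\Bigl(\frac{p^2}{\xi_l}+\frac{4x\gamma^2}{\eta_l}\Bigr)
 =\sum_{l=1,3,5,\dots}\Bigl(\frac{a_l}{\xi_l}-\frac{b_l}{\eta_l}\Bigr),
\]
where $\xi_l=x+l^2-\omega$, $\eta_l=\xi_l+\delta$, $a_l=(2l^2-\omega)^2$ and $b_l=a_l+4l^2\delta-\omega^2$. Note that $\Psi$ is the product of $\xi_1\eta_1f$ and a positive analytic function. For $l\ge3$ put $N=l^2-1\ge8$ and $\theta=\delta/N\in(0,1/2)$. From $\delta\omega\le\omega^2\le2\delta\omega$ we obtain
\begin{equation}\label{eq:ab}
 \frac\theta{1+\theta}\le\frac\delta{l^2-\omega/2}\le\frac{b_l}{a_l}-1
 \le\delta\,\frac{4l^2-\omega}{(2l^2-\omega)^2}\le\frac{\delta N}{(N-1)^2}\le\frac{64}{49}\,\theta .
\end{equation}
For $x>\omega-1$ we have $\eta_l/\xi_l<1+\theta$. Since $(1-\theta)(1+\theta)^2<1+\theta/(1+\theta)$, we find
\[
 (\eta_1f)'=-\frac{a_1\delta}{\xi_1^2}+\sum_{l\ge3}\frac{a_lN}{\eta_l^2}\Bigl[(1-\theta)\frac{\eta_l^2}{\xi_l^2}-\frac{b_l}{a_l}\Bigr]<0 .
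\]
For $0\le x\le\omega-1$ we have $\eta_l/\xi_l\ge1+\theta$. Since $(1-\theta)(1+\theta)^3\ge1+\frac{11}8\theta>1+\frac{64}{49}\theta$, we find
\[
 (\xi_1\eta_1f)'''=-6\sum_{l\ge3}\frac{a_lN^2(1+\theta)}{\eta_l^4}\Bigl[\frac{1-\theta}{1+\theta}\,\frac{\eta_l^4}{\xi_l^4}-\frac{b_l}{a_l}\Bigr]<0 .
\]
Counted with multiplicity, $\Psi$ therefore has at most three zeros in $[0,\omega-1]$ and at most one beyond.

Along a simple eigenvalue branch $\Psi(r,\omega)$ is divisible by $\omega-\zeta_j(r)$. So the order of a zero of $\zeta_j-\Lambda$ is at most that of $\Psi(\cdot,\Lambda)$. A minimum point of $\zeta_2$ is a zero of even order. Hence there is exactly one, and its order is two. The function $\zeta_1-\Lambda$ then has at most two zeros, all simple. It is negative at $0$ and positive at infinity, so it has exactly one. Simplicity of the eigenvalues excludes solutions with $j\ge3$.
\end{proof}

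We can now define
\begin{equation}\label{eq:c}
 c:=(1-\nu)|\sigma_2(\varkappa)|^2\sqrt{\frac2{\zeta_2''(\varkappa)}},\qquad
 c'(r):=(1-\nu)\Bigl(\frac r2\Bigr)^{n-1}\frac{|\sigma_1(r)|^2}{\zeta_1'(r)},\qquad c':=c'(r_1).
\end{equation}

\subsection{The Dirichlet-to-Neumann symbol}
Take the solution \eqref{eq:pot} which is traction-free at $y=\pi/2$ and has $u_2=1$ and zero shear stress at $y=0$. Let $-\mm_\omega(r)$ be its normal stress at $y=0$. The conditions at $y=0$ read $\varphi'(0)=p/\omega$ and $\chi(0)=2\ii r/\omega$. Solving the two conditions at $y=\pi/2$ for $\varphi(0)$ and $\chi'(0)$ gives
\begin{equation}\label{eq:m}
 \mm_\omega(r)=-\frac{(p^4+16r^4\beta^2\gamma^2)S_\beta S_\gamma+8r^2p^2(1-C_\beta C_\gamma)}{\omega\,\Psi(r,\omega)} .
\end{equation}
For $\nu=0$ this is the symbol of \cite[Section 5.2]{HW}.

\begin{lemma}\label{lem:symbol}
The function $\mm_\omega(r)+|\sigma_j(r)|^2/(\zeta_j(r)-\omega)$ extends holomorphically in $(r,\omega)$ to a neighbourhood of $(\varkappa,\Lambda)$ for $j=2$, and of $(r_1,\Lambda)$ for $j=1$. Near every other point $(r,\Lambda)$, $r\ge0$, the symbol itself is holomorphic. Uniformly for complex $\omega$ near $\Lambda$ we have
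\[
 (1-\nu)\mm_\omega(r)=r-\alpha\omega r^{-1}+\cO(r^{-3})\qquad\text{as }r\to\infty,
\]
with a real constant $\alpha=\alpha(\nu)$, and $\alpha(0)=7/8$.
\end{lemma}
\begin{proof}
Fix a smooth field $v$ with $v_2(0)=1$. Regard $f:=(a(r)-\omega)[v,\cdot]$ as a functional on the form domain of $A(r)$. The above solution is $u=v-(A(r)-\omega)^{-1}f$, and $\mm_\omega(r)=(a(r)-\omega)[u,v]$. Near a simple eigenvalue $\zeta_j(r)$ with normalised eigenfunction $\psi$, the resolvent is holomorphic in $(r,\omega)$ apart from its pole term. This term contributes
\[
 -\frac{(a(r)-\omega)[v,\psi]\cdot(a(r)-\omega)[\psi,v]}{\zeta_j(r)-\omega}.
\]
At $\omega=\zeta_j(r)$ the numerator equals $|\sigma_j(r)|^2$, by Green's formula. This proves the first two assertions. For large $r$, formula \eqref{eq:m} gives, up to an exponentially small error,
\[
 \mm_\omega(r)=\frac{4r^2\sqrt{r^2-\omega}\sqrt{r^2-\tau\omega}-p^2}{\omega\sqrt{r^2-\tau\omega}}
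 =2(1-\tau)r-\Bigl(1+\frac{(1-\tau)^2}2-\tau(1-\tau)\Bigr)\frac\omega r+\cO(r^{-3}),
\]
and $2(1-\tau)=(1-\nu)^{-1}$.
\end{proof}

\section{The reduction to the crack}
Let $\Im\omega>0$. For $g\in H^{1/2}(\RR^n)$ there is a unique $K_\omega g\in H^1(\Omega_+;\CC^d)$ with $\tr K_\omega g=g$ and $(a-\omega)[K_\omega g,v]=0$ whenever $\tr v=0$. For $\nu=0$ the same is true within $\mathcal H_2$ for real $\omega<\Lambda$. The Fourier transform gives
\begin{equation}\label{eq:DtN}
 (a-\omega)[K_\omega g,v]=\int\mm_\omega(|\xi|)\,\hat g(\xi)\,\overline{\widehat{\tr v}(\xi)}\dd\xi ,
\end{equation}
cf.\ \cite[Sections 5.2 and 6]{HW}. We restrict this form to functions supported in $\Gamma_\ell$, rescale, and define a bounded operator $\cQ(\ell,s)$ in $X$ by
\[
 \scal{\cQ(\ell,s)g}{h}:=(1-\nu)\,\ell^{n+1}\int\mm_\omega(|\xi|)\,\hat g(\ell\xi)\,\overline{\hat h(\ell\xi)}\dd\xi,\qquad\omega=\Lambda-s^2,\quad\Re s>0 .
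\]
Up to the rescaling and a positive factor this is the Dirichlet-to-Neumann operator of the crack $\Gamma_\ell$.

Let $\mathbb S=\{\theta\in\RR^n:|\theta|=1\}$ carry its invariant probability measure. For $f\in L_2(\mathbb S)$ put
\[
 (\mathcal E_kf)(x):=\int_{\mathbb S}e^{\ii k\theta\cdot x}f(\theta)\dd\theta,\qquad E_k:=\cQ_0^{-1}\mathcal E_k .
\]
For $k>0$ the operator $E_k:L_2(\mathbb S)\to X$ is compact and injective, and $(E_k^*g)(\theta)=(2\pi)^{n/2}\hat g(k\theta)$. From now on $k:=\varkappa\ell$. We set
\[
 W_\ell:=c\Bigl(\frac\varkappa2\Bigr)^{n-1}\ell^{n+1}E_kE_k^*,\qquad
 \scal{B_\ell g}{g}:=\begin{cases}\pi^{-1}\ell^2|\ln\ell|\,\bigl|\int g\dd x\bigr|^2,&n=1,\\[2pt]
 \ell^2\int|\xi|^{-1}|\hat g|^2\dd\xi,&n=2.\end{cases}
\]
Then $\|B_\ell\|\le C\varepsilon_\ell$, where $\varepsilon_\ell:=\ell^2|\ln\ell|$ for $n=1$ and $\varepsilon_\ell:=\ell^2$ for $n=2$.

\begin{lemma}\label{lem:exp}
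There is $s_0>0$ such that for $0<\ell<1/2$ we have
\[
 \cQ(\ell,s)=I-s^{-1}W_\ell+R(\ell,s),\qquad R(\ell,s)=-\alpha\omega B_\ell+\cO(\ell^{n+1}),
\]
where $R(\ell,\cdot)$ extends holomorphically to $|s|<2s_0$ and the estimate holds there uniformly in the operator norm. For real $s\in(0,s_0)$, with $r$ near $r_1$ determined by $\zeta_1(r)=\Lambda-s^2$, we have
\begin{equation}\label{eq:im}
 \Im\scal{R(\ell,s)g}{g}=-c'(r)\,\ell^{n+1}\|E_{\ell r}^*g\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|g\|=\|h\|=1$ and
\[
 F(r):=\pi^{-1}(r/2)^{n-1}\scal{E_{\ell r}^*g}{E_{\ell r}^*h}.
\]
As $g$ and $h$ are supported in $\Gamma$, this function extends to an entire function with $|F(r)|\le C(1+|r|)^{n-1}$ for $|\Im r|\le1$. In polar coordinates,
\[
 \scal{\cQ(\ell,s)g}{h}=\ell^{n+1}\int_0^\infty(1-\nu)\mm_\omega(r)F(r)\dd r .
\]
By Lemma \ref{lem:symbol} we can write $(1-\nu)\mm_\omega(r)$ as the sum of $r-\alpha\omega r^{-1}\mathbf 1_{r>1}$, of the two pole terms restricted to small intervals around $\varkappa$ and $r_1$, and of a rest. The rest is holomorphic in $\omega$ and bounded by $C(1+r)^{-3}$, so it contributes $\cO(\ell^{n+1})$. The term $r$ contributes $\scal gh$. The next term contributes
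\[
 -\alpha\omega\ell^2\int_{|\xi|>\ell}|\xi|^{-1}\hat g\,\overline{\hat h}\dd\xi=-\alpha\omega\scal{B_\ell g}{h}+\cO(\ell^{n+1}).
\]

For $\Im\omega>0$ the pole near $r_1$ lies in the upper half-plane. We replace the interval around $r_1$ by a lower semicircle. The contribution is then holomorphic for $\omega$ near $\Lambda$ and of order $\cO(\ell^{n+1})$.

Near $\varkappa$ we substitute $\zeta_2(r)=\Lambda+t^2$, $|t|\le\delta$. With $\tilde F(t):=(1-\nu)|\sigma_2(r)|^2F(r)\,\mathrm dr/\mathrm dt$, which is holomorphic and uniformly bounded for complex $|t|\le\delta$, the residue theorem gives
\[
 \int_{-\delta}^\delta\frac{\tilde F(t)}{t^2+s^2}\dd t=\frac\pi s\tilde F(0)+\pi\,\frac{\tilde F(\ii s)-\tilde F(0)}s+\int_{|t|=\delta,\ \Im t>0}\frac{\tilde F(t)}{t^2+s^2}\dd t .
\]
The last two terms are holomorphic and bounded for $|s|<\delta/2$. Moreover $\pi\ell^{n+1}\tilde F(0)=\scal{W_\ell g}{h}$. This proves the expansion. For real $s>0$ and $g=h$ only the pole near $r_1$ produces an imaginary part, and the Sokhotski--Plemelj formula gives \eqref{eq:im}.
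\end{proof}

Let $w_0\ge w_1\ge\dots$ be the positive eigenvalues of $W_\ell$. There are two of them for $n=1$ and infinitely many for $n=2$. For $\nu=0$ let $\tilde w_j$ be the corresponding eigenvalues of the form $\scal{W_\ell g}{g}$ with respect to the scalar product
\[
 q_\ell[g]:=\|g\|^2-\tfrac78\Lambda\scal{B_\ell g}{g}.
\]
By the min-max principle $\tilde w_j=w_j(1+\cO(\varepsilon_\ell))$ uniformly in $j$.

\begin{lemma}\label{lem:count}
Let $\nu=0$. For small $\ell$ the spectrum of $A^{(2)}_{\Gamma_\ell}$ below $\Lambda$ consists of one eigenvalue $\lambda_j(\ell)$ for each $\tilde w_j$, and uniformly in $j$ we have
\[
 \sqrt{\Lambda-\lambda_j(\ell)}=\tilde w_j\bigl(1+\cO(\ell^{n+1})\bigr).
\]
\end{lemma}
\begin{proof}
Let $\omega=\Lambda-s^2$ with $s>0$. Every $u$ in the form domain splits as $u=K_\omega\tr u+v$ with $\tr v=0$. The two parts are orthogonal with respect to $a-\omega$, and $a-\omega$ is positive on the second. So the dimension $N(s)$ of the spectral subspace for $(-\infty,\omega)$ is the maximal dimension of a subspace of $X$ on which $\cQ(\ell,s)$ is negative. By Lemma \ref{lem:exp} we have $N(\ell)=0$ for small $\ell$. For $s\le\ell$ the form of $I+R(\ell,s)$ lies between $(1-C\ell^{n+1})q_\ell$ and $(1+C\ell^{n+1})q_\ell$. Hence
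\[
 \#\{j:\tilde w_j>(1+C\ell^{n+1})s\}\le N(s)\le\#\{j:\tilde w_j>(1-C\ell^{n+1})s\},
\]
which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{th:2D} -- 2D}\label{sec:2D}
We translate $\Gamma$ so that $\scal x1_*=0$. Then $\|x\|_*^2=T_1$. We have $q_\ell[g]=\|g\|^2-\epsilon|\int g|^2$ with $\epsilon=\frac{7\Lambda}{8\pi}\ell^2|\ln\ell|$. The square of the dual norm is
\[
 \|u\|_*^2+\frac{\epsilon}{1-\epsilon T_0}\,|\scal u1_*|^2 .
\]
The operator $\mathcal E_k$ maps an orthonormal basis of $L_2(\mathbb S)$ to $\cos kx$ and $\sin kx$. So the numbers $\tilde w_j/(c\ell^2)$ are the eigenvalues of the Gram matrix of these two functions in the dual norm. By Taylor's formula this matrix is
\[
 \begin{pmatrix}T_0/(1-\epsilon T_0)+\cO(k^2)&\cO(k^3)\\ \cO(k^3)&k^2T_1+\cO(k^4)\end{pmatrix}.
\]
Its eigenvalues are $T_0(1+\epsilon T_0+\cO(\ell^2))$ and $k^2T_1(1+\cO(\ell^2))$. Theorem \ref{th:2D} now follows from Lemma \ref{lem:count}. The same calculation with $\epsilon=0$ gives, for every $\nu\in[0,\nu_*)$,
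\begin{equation}\label{eq:w2}
 w_j=c\,\varkappa^{2j}T_j\,\ell^{2+2j}\bigl(1+\cO(\ell^2)\bigr),\qquad j=0,1 .
\end{equation}

\section{Proof of Theorems \ref{th:3D} and \ref{th:example} -- 3D}
We have to find the singular values of $\mathcal E_k$, with the norm $\|\cdot\|_*$ on its range. They do not change under translations of $\Gamma$.

\subsection{Comparison with harmonic polynomials}
Put $e_m:=(k/2)^m/m!$. Vekua's operator $V_k$ is the linear map on harmonic polynomials given by
\[
 V_kz^m:=e_m^{-1}J_m(k|z|)\,e^{\ii m\arg z},\qquad V_k\bar z^m:=\overline{V_kz^m}.
\]
Let $\mathcal I\phi$ denote the primitive of a holomorphic polynomial $\phi$ which vanishes at $0$. The power series of $J_m$ shows that
\begin{equation}\label{eq:vekua}
 V_k\phi=\sum_{l\ge0}\frac{(-k^2/4)^l}{l!}\,\bar z^{\,l}\,\mathcal I^l\phi .
\end{equation}
Let $h_0a:=a$ for $a\in\CC$, and $h_ma:=a_1z^m+a_2\bar z^m$ for $a\in\CC^2$ and $m\ge1$. Let $\mathcal L_M\subset L_2(\mathbb S)$ be the trigonometric polynomials of degree at most $M$. We identify $\mathcal L_M$ with $\CC\oplus\CC^2\oplus\dots\oplus\CC^2$ by means of the orthonormal functions $\ii^{-m}e^{\pm\ii m\vartheta}$, where $\vartheta$ is the angle. By the Jacobi--Anger formula,
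\[
 \mathcal E_k=V_kH\quad\text{on }\mathcal L_M,\qquad\text{where}\quad H(a_0,\dots,a_M):=\sum_{m=0}^Me_mh_ma_m .
\]
Finally, let $p_ma$ be the component of $h_ma$ which is $*$-orthogonal to $\cP_{m-1}$, with $p_0=h_0$. Then $\|p_ma\|_*^2=\scal{G_ma}{a}$, where $G_0:=T_0$, and
\[
 p_m=\sum_{j\le m}h_jY_{jm}
\]
with matrices $Y_{jm}$, $Y_{mm}=I$.

\begin{lemma}\label{lem:graded}
Let $M\ge1$ and $b\ge1$. Suppose that for all $0\le j<m\le M$, $0<k\le1$ and $u\in\cP_M$ we have
\begin{equation}\label{eq:hyp}
 \|V_ku-u\|_*\le bk^2\|u\|_*,\qquad\|Y_{jm}\|\le b^{m-j}\frac{m!}{j!},\qquad\|G_m\|\,\|G_{m-1}^{-1}\|\le b^2 .
\end{equation}
Then for small $k$ the singular values of $\mathcal E_k|_{\mathcal L_M}$, in decreasing order, are
\[
 e_{m(j)}\,T_j^{1/2}\bigl(1+\cO(k^2)\bigr),\qquad0\le j\le2M .
\]
The range of $k$ and the constant in the remainder depend only on $b$.
\end{lemma}
\begin{proof}
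By the first hypothesis it suffices to treat $H$. Let $L$ be the upper triangular block matrix with entries $L_{jm}=(e_m/e_j)Y_{jm}$. Then $HL(a_0,\dots,a_M)=\sum e_mp_ma_m$. So $HL=U\Sigma$, where $U$ is an isometry and $\Sigma=\bigoplus_me_mG_m^{1/2}$.

The second hypothesis gives $\|L_{jm}\|\le(bk/2)^{m-j}$. Summing over the diagonals we get $L=I+N+\cO(k^2)$, where $N=\cO(k)$ consists of the blocks $L_{m-1,m}$. Hence
\[
 L^{-1}=I-N+\cO(k^2)=(I-N^*)\bigl(I+\cO(k^2)\bigr)e^{N^*-N},
\]
and the last factor is unitary. The matrix $\Sigma N^*\Sigma^{-1}$ has only one non-zero block diagonal. By the third hypothesis its blocks are bounded by $(bk/2)^2$. Therefore
\[
 H=U\Sigma L^{-1}=U\bigl(I+\cO(k^2)\bigr)\,\Sigma\,\bigl(I+\cO(k^2)\bigr)e^{N^*-N}.
\]
So the singular values of $H$ are those of $\Sigma$, up to factors $1+\cO(k^2)$. For $bk\le2$ the third hypothesis also shows that the eigenvalues $e_{m(j)}T_j^{1/2}$ of $\Sigma$ are non-increasing in $j$.
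\end{proof}

\subsection{Uniform estimates for Lipschitz cracks}
\begin{lemma}\label{lem:lip}
Let $\Gamma$ be a Lipschitz crack with $0$ in its interior. Then \eqref{eq:hyp} holds with a constant $b$ which does not depend on $M$.
\end{lemma}
\begin{proof}
We use Bogovski\u{\i}'s theorem in the following form, see \cite[Theorem 1.1 and Section 2]{CM}. Every $g\in X$ with $\int g=0$ is the divergence of a field $v\in H^{3/2}(\RR^2;\CC^2)$ with support in $\Gamma$ and $\|v\|_{H^{3/2}}\le C\|g\|$.

Fix a smooth radial function $\chi$ with $\int\chi=1$, supported in a disc around $0$ inside $\Gamma$. For $g\in X$ write $g-\chi\int g=\operatorname{div}v$ and put $\tilde v=v_1+\ii v_2$. Then $\tilde v$ and $\partial_z\tilde v$ belong to $X$, with norms at most $C\|g\|$. For a holomorphic polynomial $\phi$ we have
\begin{equation}\label{eq:parts}
 \int\phi g\dd x=\phi(0)\int g\dd x-\int\phi'\,\tilde v\dd x .
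\end{equation}
Applied to $\mathcal I\phi$ this gives $\|\mathcal I\phi\|_*\le C\|\phi\|_*$. Every harmonic polynomial can be written uniquely as $u=\phi+\bar\psi$ with holomorphic $\phi,\psi$ and $\psi(0)=0$. Here $\phi'=\partial_zu$ and $\phi(0)=\int u\chi$. After an integration by parts \eqref{eq:parts} therefore yields
\begin{equation}\label{eq:riesz}
 \|\phi\|_*+\|\psi\|_*\le C\|u\|_* .
\end{equation}
These two estimates and the series \eqref{eq:vekua} prove the first inequality in \eqref{eq:hyp}.

Let $\delta_m$ be the least value of $\|\phi\|_*$ among the monic holomorphic polynomials of degree $m$. Let $b_0\ge1$ be a bound for the multiplication by $z$. Then $\delta_{m+1}\le b_0\delta_m$, and \eqref{eq:riesz} implies
\begin{equation}\label{eq:delta}
 C^{-1}\delta_m|a|\le\|p_ma\|_*\le\sqrt2\,\delta_m|a| .
\end{equation}
This proves the third inequality in \eqref{eq:hyp}.

For the second we use the shift $Z(\phi+\bar\psi):=z\phi+\bar z\bar\psi$, which is bounded by \eqref{eq:riesz}. For $m\ge1$ we have $Zh_m=h_{m+1}$ and $Z\cP_{m-1}\subset\cP_m$. So there is an orthogonal decomposition
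\[
 Zp_m=p_{m+1}+\sum_{j\le m}p_jD_{jm},\qquad\|D_{jm}\|\le C\,\frac{\delta_m}{\delta_j}\le Cb_0^{m-j},
\]
where the estimate follows from \eqref{eq:delta}. For $t\ge2b_0$ let $|u|_t$ be the sum of the moduli of the coefficients of $u$, each multiplied by $t$ to the power of its degree. Then $|Zu|_t=t|u|_t$. Let $\alpha_m$ be the maximum of $|p_ma|_t$ over the unit ball of the $\ell^1$-norm. With a constant $C_1$ independent of $t$ and $m$ we obtain
\[
 \alpha_0=1,\qquad\alpha_1\le t+C_1,\qquad\alpha_{m+1}\le t\alpha_m+C_1\sum_{j\le m}b_0^{m-j}\alpha_j .
\]
By induction $\alpha_m\le(t+2C_1)^m$. The choice $t=2b_0m$ gives
\[
 \|Y_{jm}\|\le Ct^{-j}(t+2C_1)^m\le Ce^{C_1}(2b_0m)^{m-j}.
\]
Since $m!/j!\ge(m!)^{(m-j)/m}\ge(m/e)^{m-j}$, the second inequality in \eqref{eq:hyp} follows.
\end{proof}

\subsection{The proof of Theorem \ref{th:3D}}
For any crack and fixed $M$ the hypotheses \eqref{eq:hyp} hold with some $b$, because $\|\cdot\|_*$ is a norm on the finite-dimensional space $\cP_M$. From $|J_m(t)|\le(t/2)^m/m!$ we see that $\mathcal E_k$ has norm $\cO(k^{M+1})$ on $\mathcal L_M^\perp$. Given $j$, we take $M=m(j)+1$. Then Lemma \ref{lem:graded} yields
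\begin{equation}\label{eq:w3}
 w_j=c\,\frac\varkappa2\,\ell^3\,e_{m(j)}^2T_j\bigl(1+\cO(\ell^2)\bigr)=\rho_j^{1/2}\,\ell^{3+2m}\bigl(1+\cO(\ell^2)\bigr).
\end{equation}
For a Lipschitz crack we use Lemma \ref{lem:lip} and let $M\to\infty$. This shows that \eqref{eq:w3} is uniform in $j$. Formula \eqref{eq:w3} holds for all $\nu\in[0,\nu_*)$. For $\nu=0$, together with Lemma \ref{lem:count}, it proves assertions (1) and (2).

Let $\Gamma$ be the unit disc. The functions $z^m$ and $\bar z^m$ are then mutually $*$-orthogonal, and it is known, see \cite{DKK}, that
\[
 \cQ_0^{-1}z^m=\frac{2^{m+1}m!}{\pi(2m+1)!!}\,z^m(1-|z|^2)_+^{1/2}.
\]
Integration gives $T_j=4^{m+1}(m!)^2/\bigl((2m+1)!!\,(2m+3)!!\bigr)$, and hence the formula for $\rho_j$.

Put $g_0=\cQ_0^{-1}1$. Then $\int g_0=4/3$ and $\int|x|^2g_0=8/15$. In the disc the radial function $v=(-\Delta)^{-1/2}g_0$ satisfies $-\Delta v=1$ and $v(0)=(2\pi)^{-1}\int g_0|x|^{-1}=1/2$. So $v=1/2-|x|^2/4$ there, and $\int|\xi|^{-1}|\hat g_0|^2=\int g_0v=8/15$. By rotational symmetry $\tilde w_0$ is $c\varkappa\ell^3/2$ times
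\[
 \sup_{g\ne0}\frac{|\int J_0(k|x|)\,\bar g\dd x|^2}{q_\ell[g]}
 =\frac43+\frac8{15}\Bigl(\frac78\Lambda-\frac{\varkappa^2}2\Bigr)\ell^2+\cO(\ell^4).
\]
Lemma \ref{lem:count} now gives assertion (3).

\subsection{The proof of Theorem \ref{th:example}}
Let $R_i=1-2^{-i}$ for $i\ge1$. For integers $m_i$, to be chosen below, put $\epsilon_i=m_i^{-8}$. Let $U_i$ be the union of a ring and $2m_i$ spokes,
\[
 U_i:=\bigl\{\bigl||z|-R_i\bigr|<\epsilon_i\bigr\}\cup\bigl\{R_i<|z|<R_{i+1},\ \operatorname{dist}(\arg z,\pi m_i^{-1}\ZZ)<\epsilon_i\bigr\}.
\]
The union of all $U_i$ is open and connected, and it differs from its closure $\Gamma$ by a null set. The area of $U_i$ is at most $Cm_i\epsilon_i$. We choose the $m_i$ inductively so large that $3/m_i<R_{i+1}-R_i$ and
\[
 (R_i+\epsilon_i)^{2m_i}+\sum_{i'>i}m_{i'}\epsilon_{i'}\le m_i^3\epsilon_i^3R_{i+1}^{2m_i}.
\]
Fix $i$ and write $m=m_i$, $\epsilon=\epsilon_i$, $R=R_{i+1}$. On the spokes of $U_i$ we have $|\Im z^m|\le m\epsilon R^m$. The ring of $U_i$ and all earlier sets lie in $|z|<R_i+\epsilon$. Hence
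\begin{equation}\label{eq:up}
 T_{2m}\le2\|\Im z^m\|_*^2\le C\int_\Gamma|\Im z^m|^2\dd x\le Cm^3\epsilon^3R^{2m}.
\end{equation}

Now let $u\in z^{m+1}+\cP_m$. Consider the points $re^{\ii\pi l/m}$ with $0\le l<2m$, where $r$ runs through a maximal arithmetic progression of step $\epsilon$ in $[R-2/m,R-1/m]$. The discs of radius $\epsilon/4$ around these points are disjoint and lie in $\Gamma$. Let $\chi$ be smooth and radial, supported in $|x|<1/4$, with $\int\chi=1$. With sums taken over these points $\zeta$, put
\[
 S=\sum|u(\zeta)|^2,\qquad g=\sum u(\zeta)\,\chi\bigl((\cdot-\zeta)/\epsilon\bigr).
\]
The mean value property gives $\int u\bar g=\epsilon^2S$, and $\|g\|^2\le\|g\|_{L_2}\|\nabla g\|_{L_2}\le C\epsilon S$. Thus $\|u\|_*^2\ge C^{-1}\epsilon^3S$.

For fixed $r$ the discrete Fourier coefficient of $l\mapsto u(re^{\ii\pi l/m})$ at the frequency $m+1$ is $r^{m+1}+ar^{m-1}$, where $a$ is the coefficient of $\bar z^{m-1}$ in $u$. There are at least $(Cm\epsilon)^{-1}$ radii, and the variance of $r^2$ over them is at least $(Cm^2)^{-1}$. Moreover $r^{m-1}\ge C^{-1}R^m$. Therefore
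\[
 S\ge2m\sum_rr^{2m-2}|r^2+a|^2\ge C^{-1}m^{-2}\epsilon^{-1}R^{2m},
 \qquad\text{and so}\qquad T_{2m+1}\ge C^{-1}m^{-2}\epsilon^2R^{2m}.
\]
Together with \eqref{eq:up} this gives $T_{2m+1}/T_{2m}\ge C^{-1}m^3$, and hence $\rho_{2m+1}/\rho_{2m}\ge C^{-1}m^2$ for $m=m_i$. On the other hand $\Lambda-\lambda_{2m+1}\le\Lambda-\lambda_{2m}$. So for fixed $\ell$ the ratio of the quotients with the indices $2m_i+1$ and $2m_i$ tends to zero. This proves Theorem \ref{th:example}.

\section{Proof of Theorem \ref{th:res} -- resonances}
\subsection{The location of the resonances}
By Lemma \ref{lem:exp} we can choose $\varepsilon=C\varepsilon_\ell$ such that $\|R(\ell,s)\|\le\varepsilon$ for $|s|<2s_0$. Put $D_j:=\{s:|s-w_j|<3\varepsilon w_j\}$. If $s\ne0$ lies in none of these discs, then
\[
 \|(I-s^{-1}W_\ell)^{-1}\|\le\max\Bigl\{1,\ \sup_j\frac{|s|}{|s-w_j|}\Bigr\}\le1+\frac1{3\varepsilon}.
\]
For small $\ell$ it follows that $\|(I-s^{-1}W_\ell)^{-1}R(\ell,s)\|<1$, so that $\cQ(\ell,s)$ is invertible.

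The Rouch\'e theorem of Gohberg and Sigal \cite{GS} states the following. If $A(s)$ is a holomorphic Fredholm family which is invertible on a contour, and if a holomorphic perturbation $R(s)$ satisfies $\|A^{-1}R\|<1$ there, then $A$ and $A+R$ have the same number of characteristic values inside, counted with multiplicity. The characteristic values of $I-s^{-1}W_\ell$ are the $w_j$. So each component of $\bigcup D_j$ which consists of finitely many discs contains as many characteristic values of $\cQ(\ell,\cdot)$ as it has discs.

For $d=2$ the two discs are disjoint by \eqref{eq:w2}. For $d=3$ and small $\ell$, formula \eqref{eq:w3} shows that the one or two discs with a given value of $m(j)$ are disjoint from all the others. For a Lipschitz crack this holds for all $m$ simultaneously, since $w_{2m+1}\le C\ell^2w_{2m}$ by Lemma \ref{lem:lip}. Thus the characteristic values are $s_j=w_j(1+\cO(\varepsilon_\ell))$. As $\Lambda-\omega_j=s_j^2$, assertions (1) and (2) follow from \eqref{eq:w2} and \eqref{eq:w3}.

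\subsection{The imaginary parts}
Let $\cQ(\ell,s)g=0$ with $\|g\|=1$. We know that $s$ lies in some $D_j$, so $\Re s>0$. Moreover,
\begin{equation}\label{eq:state}
 \|g-s^{-1}W_\ell g\|\le\varepsilon,\qquad\text{and hence}\qquad\scal{W_\ell g}{g}=|s|\,(1+\cO(\varepsilon)).
\end{equation}
By Cauchy's estimate $\|R(\ell,s)-R(\ell,\Re s)\|\le C\varepsilon|\Im s|$. We take the imaginary part of $\scal{\cQ(\ell,s)g}{g}=0$ and use \eqref{eq:im}. This gives
\begin{equation}\label{eq:width}
 \frac{\Im s}{|s|}\bigl(1+\cO(\varepsilon)\bigr)=c'(r)\,\ell^{n+1}\|E_{\ell r}^*g\|^2,\qquad\zeta_1(r)=\Lambda-(\Re s)^2 .
\end{equation}
Here $r\to r_1$ as $\ell\to0$, and $c'(r)>0$ by Lemma \ref{lem:disp}.

For the resonance $\omega_0$ the operator $s^{-1}W_\ell$ tends in norm to the orthogonal projection onto $\cQ_0^{-1}1$. By \eqref{eq:state} we get $\|E_{\ell r}^*g\|^2\to T_0$. Since $\Im\omega=-2\Re s\,\Im s$, assertion (3) follows from \eqref{eq:width}.

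Now let $d=2$, or let $\Gamma$ be a Lipschitz crack. In both cases $\|V_ku-u\|_*\le bk^2\|u\|_*$ for all harmonic polynomials $u$ and all $k\le1$. For the plate this is Lemma \ref{lem:lip}. For the strip we put $V_k1=\cos kx$ and $V_kx=k^{-1}\sin kx$, and the estimate is obvious. The functions $V_ku$ are dense in the range of $\mathcal E_k$, and
\[
 \|V_{\ell r}u-V_ku\|_*\le C\ell^2\|V_ku\|_* .
\]
The vector $s^{-1}W_\ell g$ lies in the range of $E_k$. By \eqref{eq:state} the distance of $g$ to the range of $E_{\ell r}$ is therefore $\cO(\varepsilon)$, uniformly for all resonances. So $E_{\ell r}^*g\ne0$ for small $\ell$, and \eqref{eq:width} gives $\Im s>0$. Thus $\Im\omega_j<0$ for all $j$.

It remains to see that an eigenvalue $\omega_*\in(\Lambda-s_0^2,\Lambda)$ of $A^{(\mathrm s)}_{\Gamma_\ell}$ would be a resonance. Let $u_*$ be a normalised eigenfunction. The operator without a crack has no eigenvalues, since its analytic eigenvalue branches are not constant. Hence $\tr u_*\ne0$. Choose a continuous antilinear functional $f$ on the space of traces with $f(\tr u_*)=1$. For $\omega=\omega_*+\ii\eta$, $\eta>0$, let $u$ solve
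\[
 (a-\omega)[u,v]=f(\tr v)\qquad\text{for all $v$ in the form domain.}
\]
The choice $v=u_*$ gives $\eta\|u\|_{L_2}\ge1$. The choice $v=u$ gives $\eta\|u\|_{L_2}^2\le\|f\|\,\|\tr u\|$. So $\tr u$ is unbounded as $\eta\to0$. By \eqref{eq:DtN}, $\tr u$ is the image of $f$ under the inverse of the Dirichlet-to-Neumann operator. Hence $\omega_*$ is a real resonance, which we have excluded. This proves assertion (4) and completes the proof of Theorem \ref{th:res}.

\begin{thebibliography}{99}
\bibitem{BU} S. Barthelm\'e and K. Usevich, \emph{Spectral properties of kernel matrices in the flat limit}, SIAM J. Matrix Anal. Appl. 42 (2021), 17--57.
\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320; arXiv:0808.2614.
\bibitem{DKK} B. Dyda, A. Kuznetsov and M. Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017), 427--448.
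\bibitem{F} C. F\"orster, \emph{Trapped modes for the elastic plate with a perturbation of Young's modulus}, arXiv:math-ph/0609032.
\bibitem{FW} C. F\"orster and T. Weidl, \emph{Trapped modes for an elastic strip with perturbation of the material properties}, Quart. J. Mech. Appl. Math. 59 (2006), 399--418.
\bibitem{Fr} A. Froehly, \emph{Spectral asymptotics for eigenvalues and resonances in the presence of a change of boundary conditions}, arXiv:1710.02068.
\bibitem{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. 13 (1971), 603--625.
\bibitem{HS} C. Hainzl and R. Seiringer, \emph{Asymptotic behavior of eigenvalues of Schr\"odinger type operators with degenerate kinetic energy}, Math. Nachr. 283 (2010), 489--499.
\bibitem{HSW} A. H\"anel, C. Schulz and J. Wirth, \emph{Embedded eigenvalues for an elastic strip with cracks}, Quart. J. Mech. Appl. Math. 65 (2012), 535--554.
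\bibitem{HW} A. H\"anel and T. Weidl, \emph{Eigenvalue asymptotics for an elastic strip and an elastic plate with a crack}, arXiv:1511.06204.
\bibitem{LP} G. L\'opez Lagomasino and H. Pijeira Cabrera, \emph{Zero location and $n$th root asymptotics of Sobolev orthogonal polynomials}, J. Approx. Theory 99 (1999), 30--43.
\bibitem{PL} G. Pelekanos and K. H. Leem, \emph{Source conditions and sharp transition asymptotics for the factorization method with far-field data}, arXiv:2611.26778.
\bibitem{PCR} C. Prada, D. Clorennec and D. Royer, \emph{Local vibration of an elastic plate and zero-group velocity Lamb modes}, J. Acoust. Soc. Am. 124 (2008), 203--212.
\bibitem{RVW} I. Roitberg, D. Vassiliev and T. Weidl, \emph{Edge resonance in an elastic semi-strip}, Quart. J. Mech. Appl. Math. 51 (1998), 1--13.
\bibitem{V} I. N. Vekua, \emph{New methods for solving elliptic equations}, North-Holland, Amsterdam, 1967.
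\end{thebibliography}
\end{document}
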